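\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{Open manifolds carrying a finite measure of nonnegative Ricci curvature
in negative and in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which open manifolds carry a complete metric and a smooth finite
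measure whose $N$-Ricci curvature, $N\le 1$, is nonnegative outside a compact set:
they are the ones that can be built with finitely many $1$-handles. We deduce that,
for $N<0$, a simply connected open manifold of dimension $n\geq3$, $n\neq4$, is a
smooth $\CD(0,N)$ probability space for some metric and measure if and only if it
is geometrically simply connected. Finally, in every dimension $n\ge4$ we exhibit a
simply connected manifold which has such a structure for all $N<0$ and none for
$N=\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Ricci curvature of an $n$-dimensional Riemannian manifold $(M,g)$ with a
measure $\m=e^{-f}\mathrm{vol}_g$ is described by the tensors
\[
\Ric_\infty:=\Ric+\nabla^2f,\qquad
\Ric_N:=\Ric_\infty+\frac{\de f\otimes\de f}{n-N},
\]
which originate in the work of Bakry and \'Emery \cite{BE}. On a complete manifold,
the bound $\Ric_N\ge0$ is equivalent to the curvature-dimension condition
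$\CD(0,N)$. For $N\in[n,\infty]$ we refer to \cite{LV,Sturm}, and for $N<0$ to Ohta
\cite{Ohta}. On $\R^n$, the probability measures satisfying $\CD(0,\infty)$ are the
log-concave ones, while negative values of $N$ give the heavy-tailed convex measures
of Borell \cite{Borell}. For every $N\le1$ one has
\[
\boxed{\ \Ric_\infty\ge0\ }\quad\Rightarrow\quad
\boxed{\ \Ric_N\ge0\ }\quad\Rightarrow\quad
\boxed{\ \Ric_1\ge0\ }.
\]
The isoperimetric and concentration properties of manifolds with a probability
measure in the range $N<1$ were worked out by Milman \cite{Milman}.\\

Less is known about the manifolds on which such measures live. If
$\Ric_\infty\geq K>0$, then the measure is finite (see \cite{WeiWylie}) and the
fundamental group is finite \cite{Wylie08}. If in addition $\Ric$ is bounded above,
Fang, Man and Zhang \cite{FMZ} show that the topological type is finite. For $K=0$,
the comparison and splitting theorems in \cite{WeiWylie} for $N=\infty$, and in
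\cite{Wylie17,WY} for $N\le1$, give topological information under bounds or
completeness conditions on $f$. Xu \cite{Xu} has recently extended to the weighted
setting the theorem of Sha \cite{Sha} and Wu \cite{Wu} on the cell structure of
compact manifolds with partially convex boundary. On the side of constructions,
Reiser and Tripaldi \cite{RT} prove surgery theorems for $\Ric_\infty>0$, and Li
\cite{Li} produces such metrics on exotic spheres with no metric of nonnegative
Ricci curvature, answering a question in \cite{WeiWylie}. These applications concern
closed manifolds.\\

Here we consider the existence problem for open manifolds: \emph{which of them carry
a complete metric and a finite measure with $\Ric_N\ge0$, and does the answer depend
on whether $N$ is negative or infinite?} No assumption is made on $f$, on the
sectional curvature or on the topological type. To our knowledge no characterization
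was available for any of these values of $N$. We prove the following for $n\ge3$.
\begin{itemize}
\item For $N\le1$, such a structure exists with $\Ric_N\ge0$ outside a compact set
if and only if $M$ has a handle decomposition with finitely many $1$-handles
(Theorem \ref{th:ends}).
\item For $N\le1$, $M$ simply connected and $n\ne4$, it exists with $\Ric_N\ge0$
everywhere if and only if $M$ has a handle decomposition without $1$-handles
(Theorem \ref{th:global}). This property, called geometric simple connectivity,
is strictly stronger than simple connectivity for open manifolds \cite{FG}.
\item Both characterizations fail for $N=\infty$. For each $n\geq4$ there is a
simply connected $n$-manifold which has such a structure with $\Ric_N>0$ for every
$N\le1$, but none with $\Ric_\infty\ge0$ outside a compact set
(Theorem \ref{th:sep}).
\end{itemize}
In particular, finiteness of the measure and $\Ric_1\ge0$ force the fundamental group
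to be finitely generated. Without the assumption on the measure this is false even
for constant $f$, by the examples of Bru\`e, Naber and Semola \cite{BNS}.

To exclude $1$-handles we follow the Morse-theoretic method of \cite{Sha,Wu}. The
mean convex boundary that it requires is obtained from the finiteness of the measure,
through a prescribed mean curvature problem of the kind used by Gromov \cite{Gromov}.
For the converse we attach handles to conical ends. The construction uses two known
devices: slowly varying cross-sections, as in Colding and Naber \cite{CN}, and
surgery on a sphere that is short compared with its normal directions, as in Sha and
Yang \cite{ShaYang}. When $N$ is finite and at most $1$, weighted cones with a power
weight are positively curved. This makes the procedure scale invariant, so that it
can be repeated infinitely often along arbitrary spheres, circles included.

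For $N=\infty$ there is a second obstruction. We show that a circle-valued map with
small gradient, defined on a covering of a sufficiently large compact part of an end,
can be continued arbitrarily far along that end. An end whose fundamental group is
the lamplighter group does not have this property.

We do not obtain a full characterization for $N=\infty$. Nor do we decide, for $n=4$
or for nontrivial fundamental group, when the curvature bound can be extended over
the compact set.

\section{Weighted manifolds of finite measure}

\subsection{Notation and topological background}

Throughout, $M$ is an \emph{open} manifold, that is, a smooth connected noncompact
manifold without boundary, of dimension $n\ge3$. A \emph{weighted metric} is a pair
$(g,f)$ of a smooth metric and a smooth function. It is \emph{complete} if $g$ is,
and it has \emph{finite measure} if $\m=e^{-f}\mathrm{vol}_g$ is finite. By $N\le1$
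we always mean $N\in(-\infty,1]$. We write
$L:=\Delta-\langle\nabla f,\nabla\cdot\rangle$. For a hypersurface with unit normal
$\nu$ we put $\II:=\nabla\nu$ and $H_f:=\tr\II-\partial_\nu f$. Boundaries are
oriented by the outward normal, and compact domains have smooth boundary.

\begin{dfn}
The manifold $M$ \emph{has finitely many $1$-handles} if there is a proper Morse
function $M\to[0,\infty)$ with finitely many critical points of index at most $1$. It
is \emph{geometrically simply connected} if there is one with no critical point of
index $1$.
\end{dfn}

In the first case $M$ is obtained from a compact domain by attaching successively
collars and handles of index at least $2$. In the second case the compact domain can
be taken to be a ball.

\begin{lemma}\label{le:top}
Let $M$ be simply connected with finitely many $1$-handles. Then $M$ is exhausted by
simply connected compact domains. If $n\neq4$, it is geometrically simply connected.
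\end{lemma}

\begin{proof}
Let $W_0\subset W_1\subset\dots$ be an exhaustion by regular sublevel sets containing
all critical points of index at most $1$. They are connected, and the maps
$\pi_1(W_0)\to\pi_1(W_j)$ are onto. Finitely many generators of $\pi_1(W_0)$ die in
some $W_j$, which is therefore simply connected, as are all the later domains. If
$n\ge5$, every compact simply connected $n$-manifold has a handle decomposition
without $1$-handles \cite{Wall}. If $n=3$, the Poincar\'e conjecture \cite{MT} shows
that $W_j$ is a sphere with finitely many balls removed, hence a ball with
$2$-handles attached. In both cases we change the decomposition of $W_j$ and keep that
of its complement.
\end{proof}

\subsection{Mean concave sets}

We denote by $P$ the perimeter with weight $e^{-f}$. We use two standard facts about
a local minimizer $E$ of $P(E)+\int_Ec\,\de\m$ with $c$ smooth (see
\cite[Part III]{Maggi}; both are local and hold in the Riemannian setting). First,
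$P(E;B_r(x))\ge a r^{n-1}$ for $x\in\partial E$ and $r\le r_0$, where $a,r_0>0$ depend
only on the local geometry and on a local bound for $|c|$. Second, $\partial E$ is
smooth, with $H_f=-c$, near each point where it is touched by a ball from one side,
since the tangent cone there is a half-space.

\begin{lemma}\label{le:bubble}
Let $(g,f)$ be complete with finite measure, and let $K\subset M$ be compact. There
are a compact set $E$ with $K\subset\inte E$ and a constant $c_*>0$ with the following
property. If $p\in E$ is nearest to some point of $M\setminus E$, then $E$ is a smooth
domain near $p$ and $H_f(p)\le-2c_*$.
\end{lemma}

\begin{proof}
Choose connected, relatively compact open sets with $K\subset U\Subset U'$, and a
nonzero $c_0\in C_c^\infty(U;[0,1])$. By the density estimate there is $a_0>0$ such
that every local minimizer in $U'$, with $|c|\le1$ there, whose boundary meets
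$\overline U$ has perimeter at least $a_0$. Fix $\eps>0$ with
$2\eps<\min\{a_0,\int c_0\,\de\m\}$. The coarea formula gives
$\int_0^\infty P(B_r)\,\de r=\m(M)<\infty$, so some ball $B\supset U'$ has
$P(B)<\eps$. Let $D$ be a compact domain containing $\overline B$ in its interior.
Choose a smooth $c_1>0$ with $c_1\le\min\{1,\eps/\m(M)\}$ on $B$ and $c_1>|H_f|$ on
$\partial D$, and put $c:=c_1-c_0$. Let $E$ minimize
\[
\mathcal A(E):=P(E)+\int_Ec\,\de\m
\]
among the subsets of $D$.

Let $\nu$ be the outward unit normal of the hypersurfaces parallel to $\partial D$.
On a thin collar $D\setminus D'$ its weighted divergence satisfies
$\mathrm{div}_f\nu+c>0$, and the divergence theorem gives
\[
\mathcal A(E\cap D')\le\mathcal A(E)-\int_{E\setminus D'}(\mathrm{div}_f\nu+c)\,\de\m .
\]
Hence $E\subset D'$ up to a null set, and $E$ is an unconstrained local minimizer. We
take its closed representative. The inequality $\mathcal A(E)\le\mathcal A(B)$ implies
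\[
P(E)+\int_{M\setminus E}c_0\,\de\m\le2\eps .
\]
The first term shows that $\partial E$ misses $\overline U$, and the second then shows
that $U\subset E$. Thus $c=c_1$ on $\partial E$, and we can take $2c_*:=\min_Dc_1$.
\end{proof}

\begin{lemma}\label{le:dist}
Assume moreover that $\Ric_1\ge0$ outside $K$, and put $\rho:=\mathrm{dist}(\cdot,E)$.
There are positive continuous functions $C,\kappa$ on $M\setminus E$ such that at every
$x\notin E$ the function $\rho$ is touched from above by a smooth function
$\bar\rho$ with
\[
|\nabla\bar\rho|\equiv1,\qquad \nabla^2\bar\rho(x)\le C(x)g,\qquad
L\bar\rho(x)\le-\kappa(x).
\]
In particular $\rho$ is locally semiconcave and $L\rho\le-\kappa$ weakly on
$M\setminus E$. If $\Ric_\infty\ge0$ outside $K$, one can take $\kappa\equiv c_*$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest geodesic from $E$ to $x$, starting at $p$. Choose a piece of
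hypersurface $S\subset E$ tangent to $\partial E$ at $p$, with
$\II_S=\II_{\partial E}+\delta g$ at $p$, where $\delta:=c_*/(n-1)$. On normal fields
vanishing at the endpoint of an initial segment of $\gamma$, the index forms satisfy
$I_S(J,J)=I_{\partial E}(J,J)+\delta|J(0)|^2$ and $I_{\partial E}\ge0$. A null field of
$I_S$ is therefore a $\partial E$-Jacobi field with $J(0)=0$, so it vanishes. Hence $S$
has no focal point on $\gamma$. Inverting its normal exponential map along $\gamma$
defines a smooth distance function $\bar\rho\ge\rho$, with equality on $\gamma$. The
bound on its Hessian follows from the Riccati equation on a short final segment of
$\gamma$.

Along $\gamma$, the function $h:=L\bar\rho$ satisfies $h(0)\le-c_*$ and
\[
h'=-|\nabla^2\bar\rho|^2-\Ric_\infty(\gamma',\gamma')
\le-\frac{(h+f')^2}{n-1}+\frac{(f')^2}{n-1}\le-\frac{2f'h}{n-1}.
\]
Thus $e^{2f/(n-1)}h$ is nonincreasing, and we can take
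$\kappa(x):=c_*\exp\big(\tfrac2{n-1}(\min_Ef-f(x))\big)$. If $\Ric_\infty\ge0$, then
$h$ itself is nonincreasing.
\end{proof}

\subsection{Absence of $1$-handles at infinity}

\begin{prop}\label{pr:obstr}
If $M$ has a complete weighted metric of finite measure with $\Ric_1\ge0$ outside a
compact set, then $M$ has finitely many $1$-handles.
\end{prop}

\begin{proof}
For a vector $\xi$ and a symmetric form $A$ at a point of $M$, set
\[
Q(\xi,A):=\max_{|e|=1}\big(\tr A-A(e,e)\big)-\langle\nabla f,\xi\rangle,
\qquad Q[u]:=Q(\nabla u,\nabla^2u).
\]
The function $Q$ is convex, positively homogeneous and nondecreasing in $A$. Its first
term is the sum of the $n-1$ largest eigenvalues of $A$. So at a critical point of $u$
with $Q[u]<0$, the Hessian has at least two negative eigenvalues.

We work on $\{\rho>1\}$, with the notation of Lemma \ref{le:dist}. Choose a smooth
function $\Lambda\ge1$ with $\Lambda(\rho)\ge(n-2)C+|\nabla f|+\kappa$, and define
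\[
\chi(r):=-\int_r^\infty\exp\Big(-\int_1^s\Lambda\Big)\de s,\qquad u:=\chi(\rho).
\]
Then $u<0$, and $u$ tends to $0$ at infinity. Let $A:=\nabla^2\bar\rho(x)$, which
vanishes on $\nabla\bar\rho$. Write a unit vector as
$e=\pm\sqrt{1-s}\,\nabla\bar\rho+\sqrt s\,e'$ with $e'\perp\nabla\bar\rho$ of unit
length. The term corresponding to $e$ in $Q[\chi(\bar\rho)]/\chi'(\rho)$ is
\[
(1-s)L\bar\rho+s\big(L\bar\rho-A(e',e')-\Lambda\big)\le-\kappa .
\]
Hence $u$ is locally semiconcave and $Q[u]\le-\kappa':=-\kappa\chi'(\rho)$ almost
everywhere.

We smooth $u$ by Richberg's method \cite{Richberg}. In a relatively compact chart,
replace by $-C'$ all eigenvalues of $\nabla^2u$ smaller than $-C'$. For $C'$ large, this
gives a bounded measurable form $A^\flat$ with $Q(\nabla u,A^\flat)\le-\kappa'$.
Indeed, either the $n-1$ largest eigenvalues are unchanged, or one of them equals $-C'$
and the others are bounded above. By semiconcavity, $A^\flat$ dominates the
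distributional Hessian of $u$. Convexity, monotonicity and uniform continuity of $Q$ on
bounded sets now show that sufficiently fine mollifications of $u$ satisfy
$Q\le-\kappa'/2$.

Take a locally finite family of charts $O_i\Supset O_i'$ such that the $O_i'$ cover
$\{\rho>1\}$. Take smooth functions $\beta_i$ with values in $[-1,1]$, equal to $1$ on
$O_i'$ and to $-1$ near $\partial O_i$. For small $\delta_i>0$, mollify $u$ with error
less than $\delta_i/2$ and subtract $\delta_i\beta_i$. The resulting function $u_i$
satisfies $Q[u_i]<0$. Moreover $u_i<u-\delta_i/2$ on $O_i'$ and $u_i>u+\delta_i/2$ near
$\partial O_i$. So the regularized minimum $\tilde u$ of the $u_i$, with parameters
$\delta_i/2$, is smooth \cite[Lemma I.5.18]{Demailly}. Its first two derivatives are a
convex combination of those of the $u_i$, plus a nonpositive term in the Hessian. Thus
$Q[\tilde u]<0$.

We may arrange that $|\tilde u-u|<|u|/2$ and, after a small perturbation in the strong
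$C^2$ topology, that $\tilde u$ is Morse. Then $-\log(-\tilde u)$ tends to $+\infty$ at
infinity and its critical points have index at least $2$. It agrees outside a compact
set with a Morse function on $M$.
\end{proof}

\section{Conical ends for $N\le1$}

\subsection{Basic definitions and properties}

In this section we fix $N\le1$, and we put $m:=n-N\ge n-1$ and $\psi:=e^{f/m}$. Then
\begin{equation}\label{eq:psi}
\Ric_N=\Ric+m\frac{\nabla^2\psi}{\psi},\qquad \m=\psi^{-m}\mathrm{vol}_g .
\end{equation}
The tensor $\Ric_N$ does not change when $g$ or $\psi$ is multiplied by a positive
constant.

\begin{dfn}
Let $(\Sigma,h)$ be a closed, possibly disconnected, $(n-1)$-manifold and let $b\ge2$.
The \emph{cone} $(h,b)$ is $(0,\infty)\times\Sigma$ with $g=\de t^2+t^2h$ and with
$\psi$ a constant multiple of $t^b$. It is \emph{admissible} if $\Ric_N>0$.
\end{dfn}

On a cone we have
\begin{equation}\label{eq:cone}
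\Ric_N=mb(b-1)t^{-2}\de t^2+\Ric_h+(mb-n+2)h .
\end{equation}
So every $h$ is admissible for all large $b$, with a threshold that depends only on a
lower bound for $\Ric_h$. Since $mb>n$, the region $\{t\ge1\}$ has finite measure.

\begin{lemma}\label{le:slow}
Given two admissible cones over $\Sigma$, there is a weighted metric with $\Ric_N>0$ on
$(0,\infty)\times\Sigma$ which is the first cone for $t\le1$ and the second for large
$t$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone} the two cones are joined by a smooth path $(h_s,b_s)_{s\in\R}$ of
admissible cones, constant for $s\le0$ and for $s\ge1$: first increase $b$, then move
$h$, then decrease $b$. For $\delta>0$ put
\[
g:=\de t^2+t^2h_{\delta\log t},\qquad
\psi(t):=\exp\int_1^tb_{\delta\log\tau}\frac{\de\tau}{\tau}.
\]
After rescaling, the region $\{t_0/2\le t\le2t_0\}$ is $O(\delta)$-close in $C^2$ to an
annulus in one of the cones of the path, uniformly in $t_0$. These cones form a compact
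family, so $\Ric_N>0$ for small $\delta$.
\end{proof}

\subsection{Attaching a handle}

\begin{prop}\label{pr:handle}
Let $W$ be an $n$-dimensional cobordism from $\Sigma$ to $\Sigma'$ with a single
handle, of index at least $2$. The interior of $W$ carries a weighted metric with
$\Ric_N>0$ which is the region $\{t\le1/2\}$ of an admissible cone near $\Sigma$, and
the outer region of an admissible cone near $\Sigma'$.
\end{prop}

\begin{proof}
The handle is attached along $S^p\times D^q\subset\Sigma$, with $p\ge1$ and $p+q=n-1$.
Write points of $\R^{q+1}$ as $z=(z_0,y)$, and let $U:=\{z\in S^q:z_0>-1/2\}$. If $q=0$,
the variable $y$ is absent.

\medskip\noindent
\textbf{STEP 1: Shortening the attaching sphere.}
There is $C_0$ such that, for every $\eps\in(0,1)$, the manifold $\Sigma$ has a metric
$h_\eps$ with $\Ric_{h_\eps}\ge-C_0h_\eps$, in which a framed neighborhood of the
attaching sphere is $(S^p\times U,\ \eps^2g_{S^p}+g_{S^q})$. For $q=0$ this is clear.
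For $q\geq1$, give $D^q$ a metric consisting of $U$, a fixed transition region and a
long cylinder $[0,\ell]\times S^{q-1}$. Give $S^p$ the radius $\eps$ on the inner side
of the cylinder and the radius $1$ on the outer side. Along the cylinder interpolate by
a radius $e^{-v}$ with $|v'|,|v''|\le1$, which is possible for large $\ell$. Extend to
the rest of $\Sigma$ independently of $\eps$. The warped product formulas give the
bound on the Ricci curvature.

The cone $(h_\eps,b)$ is admissible if $mb>C_0+n$. Over $S^p\times U$ it is given by
\[
g=|\de z|^2+\eps^2|z|^2g_{S^p},\qquad \psi=|z|^b,\qquad z_0>-|z|/2 .
\]

\medskip\noindent
\textbf{STEP 2: Closing the sphere along a hyperplane.}
Fix a smooth odd function $\sigma$ with $\sigma'(s)=\zeta(s)\cos s$ for $s\ge0$, where
$\zeta$ is nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. Then
$\sigma=\sin$ on $[0,1]$, we have $-\sigma''\ge\sigma'\ge0$ on $[1,\infty)$, and $\sigma$
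equals a constant $\sigma_\infty\le1$ on $[3/2,\infty)$. Fix also a smooth even function
$\eta$ with $\eta(0)=0$, $\eta''(0)>0$, $\eta'>0$ on $(0,\infty)$ and $\eta(s)=s$ for
$s\ge1$. For $x:=1-z_0\ge0$ define
\begin{equation}\label{eq:model}
\lambda:=\sqrt{1+|y|^2},\quad s:=\frac{x}{\eps\lambda},\quad
R^2:=\lambda^2+x^2-2\eps\lambda\eta(s),\quad \varphi:=\eps R\,\sigma(s).
\end{equation}
Note that $R=|z|$ when $s\ge1$. For small $\eps$, the zone $\{0\le s\le2\}$ lies in
$\{z_0>-|z|/4,\ |z|>1/2\}$.

Remove $\{z_0>1\}\times S^p$ from the cone $(h_{\eps\sigma_\infty},b)$, collapse the
spheres over $\{z_0=1\}$, and call the resulting manifold $X$. On the zone we use
\[
g:=\de x^2+|\de y|^2+\varphi^2g_{S^p},\qquad\psi:=R^b ,
\]
which agrees with the cone for $s\ge3/2$. This weighted metric is smooth at $x=0$,
because $R$ is even in $x$, $\varphi$ is odd in $x$ and $\varphi_x(0,y)=1$.

Extend $R$ by $t$ outside the zone. This gives a proper function $X\to(0,\infty)$. For
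$s\le1$ and small $\eps$,
\[
\nabla_yR^2=2y\Big(1-\frac{\eps(\eta-s\eta')}{\lambda}\Big)\neq0\quad\text{if }y\ne0,
\qquad
\partial_xR^2(x,0)=2x-2\eta'(x/\eps)<0\quad\text{if }x>0 .
\]
So the only critical point of $R$ is $x=y=0$, and it is nondegenerate of index $p+1$.
Its descending disk lies in $\{y=0\}$ and is framed by $y$. Therefore $X$ is the
interior of $W$.

\medskip\noindent
\textbf{STEP 3: Curvature in the zone.}
By \eqref{eq:psi}, the tensor $\Ric_N$ has no mixed terms between the $(x,y)$-directions
and $S^p$. Its base part $\mathcal B$ and its eigenvalue $\mathcal F$ along $S^p$ are
\[
\mathcal B=-p\frac{\nabla^2\varphi}{\varphi}+m\frac{\nabla^2\psi}{\psi},\qquad
\mathcal F=-\frac{\Delta\varphi}{\varphi}+(p-1)\frac{1-|\nabla\varphi|^2}{\varphi^2}
+m\frac{\langle\nabla\varphi,\nabla\psi\rangle}{\varphi\psi},
\]
with Euclidean derivatives. Fix a point with $0<s\le2$, and divide all lengths by the
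value of $\lambda$ there. Formulas \eqref{eq:model} keep their form, with
$\lambda^2=\alpha^2+|y|^2$ and with $\alpha\eta$ in place of $\eta$, for some
$\alpha\in(0,1]$. At the chosen point we now have $\lambda=1$ and
\[
s_x=\eps^{-1},\quad s_{xx}=0,\quad s_{xy}=O(\eps^{-1}),\quad s_y,\,s_{yy}=O(s).
\]
Constants in $O(\cdot)$, and the constants $C$, depend only on $n,\sigma,\eta$. Those in
$O_b(\cdot)$ may also depend on $b$ and $m$.

Suppose first that $s\le1$. Then $R=\lambda(1+\eps s^2G_1)$ and $\varphi=x(1+s^2G_2)$,
where $G_1,G_2$ are smooth functions of $(s,\lambda)$ with uniformly bounded
derivatives. Differentiating,
\begin{gather*}
R_x=O(s),\quad R_{xx}=O(\eps^{-1}),\quad R_{xy}=O(1),\quad
R_y=\lambda_y+O(\eps),\quad R_{yy}=\lambda_{yy}+O(\eps),\\
\varphi_y/\varphi=O(s^2),\quad \varphi_{yy}/\varphi=O(1),\quad
\varphi_{xy}/\varphi=O(\eps^{-1}).
\end{gather*}
From $\varphi=\eps R\sin s$ we also get $\varphi_x=\cos s+O(\eps s^2)$ and
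$\varphi_{xx}/\varphi=-\eps^{-2}+O(\eps^{-1})$. In particular $|\nabla\varphi|\le1$ for
small $\eps$. Since $\lambda_{yy}+\lambda_y\otimes\lambda_y=I$, we obtain
\begin{gather*}
\mathcal B_{xx}=p\eps^{-2}+O_b(\eps^{-1}),\qquad
\mathcal B_{xy}=O(\eps^{-1})+O_b(1),\\
\mathcal B_{yy}\ge\big(mb-C-O_b(\eps)\big)I,\qquad
\mathcal F\ge\eps^{-2}-O_b(\eps^{-1}).
\end{gather*}
The leading term of $\mathcal B_{xy}$ does not depend on $b$. Hence $\mathcal B\ge I$ and
$\mathcal F\ge1$, provided that $b$ is chosen large and then $\eps$ is chosen small.

Suppose now that $1\le s\le2$, and put $a:=-\sigma''(s)\ge\sigma'(s)\ge0$. Here
$R=|z|=1+O(\eps)$, so $\nabla^2\psi/\psi\ge\frac b2I$. Moreover
$|\nabla\varphi|\le\cos1+O(\eps)<1$, and
\[
\frac{\varphi_{xx}}{\varphi}=-\frac{a}{\sigma\eps^2}+O\Big(1+\frac a\eps\Big),\qquad
\frac{\varphi_{xy}}{\varphi}=O\Big(1+\frac a\eps\Big),\qquad
\frac{\varphi_{yy}}{\varphi}=O(1).
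\]
By Young's inequality, the terms of order $a/\eps$ in $\mathcal B$ are absorbed by
$a\eps^{-2}\de x^2$ at the cost of $O(1)$. Thus
\[
\mathcal B\ge\Big(\frac{mb}2-C\Big)I,\qquad
\mathcal F\ge\frac{mb}2-C+a\big(\eps^{-2}-O_b(\eps^{-1})\big),
\]
and the same conclusion holds. We fix such $b$ and $\eps$, with $mb>C_0+n$. Together with
Step 1, this gives a constant $c>0$ such that
\begin{equation}\label{eq:unif}
R^2\,\Ric_N\ge c\,g\qquad\text{on }X.
\end{equation}

\medskip\noindent
\textbf{STEP 4: The outgoing cone.}
If $q=0$, the zone is compact and the proof is complete. Otherwise, divide lengths in $X$
by a large number $\tau$. The result is described by the formulas of Step 3 with
$\alpha=1/\tau$, the spheres being collapsed over $\{z_0=\alpha\}$. For $\alpha=0$ these
formulas read
\[
x=-z_0,\qquad R=t=|z|,\qquad \varphi=\eps t\,\sigma\big(x/(\eps|y|)\big).
\]
They define a cone $(h',b)$ with $h'$ a smooth metric on $\Sigma'$.

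Choose $\beta\in C_c^\infty(U)$ equal to $1$ on $\{z_0\ge-1/4\}$. The map
$z\mapsto z+\beta(z/|z|)(1,0)$, extended by the identity, identifies the outer region of
this cone with that of $X$. It preserves the coordinates $(x,y)$ near the zone. Under this
identification, the rescaled weighted metrics converge smoothly to the cone on compact
annuli as $\tau\to\infty$. By \eqref{eq:unif} the cone is admissible. For large $\tau$, a
cutoff interpolation of $(g,\psi)$ with the cone on $\{\tau\le t\le2\tau\}$ therefore
preserves $\Ric_N>0$.
\end{proof}

\section{Characterization of the underlying manifolds}

We can now state the main results.

\begin{thm}[Characterization at infinity]\label{th:ends}
Let $M$ be an open manifold of dimension $n\ge3$ and let $N\le1$. The following are
equivalent:
\begin{itemize}
\item[(i)] $M$ has finitely many $1$-handles;
\item[(ii)] $M$ has a complete weighted metric of finite measure with $\Ric_N>0$ outside
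a compact set;
\item[(iii)] $M$ has a complete weighted metric of finite measure with $\Ric_1\ge0$
outside a compact set.
\end{itemize}
\end{thm}

\begin{thm}[Global characterization]\label{th:global}
Let $M$ be a simply connected open manifold of dimension $n\ge3$ and let $N\le1$. If $M$
is geometrically simply connected, it has a complete weighted metric of finite measure
with $\Ric_N>0$. Conversely, if $n\ne4$ and $M$ has a complete weighted metric of finite
measure with $\Ric_N\ge0$, then $M$ is geometrically simply connected.
\end{thm}

\begin{thm}[Separation of negative and infinite dimension]\label{th:sep}
For every $n\ge4$ there is a simply connected open $n$-manifold which, for each $N\le1$,
has a complete weighted metric of finite measure with $\Ric_N>0$, but has no complete
weighted metric of finite measure with $\Ric_\infty\ge0$ outside a compact set.
\end{thm}

Theorem \ref{th:ends} and Lemma \ref{le:top} have the following consequence.

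\begin{cor}
If $M$ satisfies (iii), then $\pi_1(M)$ is finitely generated. If moreover $\pi_1(M)$ is
trivial, then $M$ is exhausted by simply connected compact domains.
\end{cor}

The last property fails for the Whitehead manifold and, by \cite{FG}, for uncountably
many contractible manifolds in each dimension $n\ge4$. Since $\Ric_\infty\ge K>0$ implies
that the measure is finite, the corollary and the nonexistence statement in Theorem
\ref{th:sep} apply to all complete noncompact gradient shrinking Ricci solitons.

The first two theorems are proved in Section \ref{se:char}. The proof of the third has two
parts.
\begin{enumerate}
\item We show that, when $\Ric_\infty\ge0$, a slowly varying circle-valued map on a covering
of an end can be continued outwards indefinitely. The key input is the uniform bound
$L\rho\le-c_*$ of Lemma \ref{le:dist}, which fails on the cones of the previous section.
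\item We construct an end on whose covering there are arbitrarily slowly varying maps that
wind around contractible loops.
\end{enumerate}

\subsection{Proof of the characterizations}\label{se:char}

In Theorem \ref{th:ends}, (ii) implies (iii) because $\Ric_1\ge\Ric_N$, and (iii) implies
(i) by Proposition \ref{pr:obstr}. Assume (i). Then $M$ is built from a compact domain $W_0$
through a finite or infinite sequence $W_0\subset W_1\subset\dots$, where each step adds a
collar and one handle of index at least $2$. Choose any weighted metric on $\inte W_0$ whose
end is the outer region of an admissible cone.

Suppose that $\inte W_j$ has a weighted metric which is an admissible cone $(h_j,b_j)$ for
$t\ge t_j$. Apply Proposition \ref{pr:handle} to the next handle. Use Lemma \ref{le:slow} to
pass from $(h_j,b_j)$ to the incoming cone of that proposition, and join the two pieces after
rescaling the second. We obtain a model for the handle which has $\Ric_N>0$, equals
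$(h_j,b_j)$ for $t\le1$, and ends in an admissible cone. The complement of $\{t\le1\}$ in the
model has finite measure.

Multiply the metric of the model by $\tau^2$ and its function $\psi$ by $\tau^{b_j}$. It
then equals the same cone for $t\le\tau$, and the measure of the rest is multiplied by
$\tau^{n-mb_j}$. Choose $\tau\ge t_j+1$ so large that this measure is at most $2^{-j}$, and
use the rescaled model in place of the region $\{t\ge\tau\}$. This gives the weighted metric
on $\inte W_{j+1}$.

Each region is changed only finitely many times, so the process defines a weighted metric on
$M$. It has finite measure, and $\Ric_N>0$ outside a compact set. It is complete, because a
divergent curve either crosses all of the infinitely many disjoint collars
$\{t_j\le t\le t_j+1\}$, or escapes along a final cone. This proves (ii).

If $M$ is geometrically simply connected, we take $W_0$ to be a ball. We start from flat
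$\R^n$, with a positive radial function $\psi$ such that $\nabla^2\psi>0$ and $\psi=|z|^2$ for
$|z|\ge1$. Then $\Ric_N>0$ everywhere, which proves the first half of Theorem
\ref{th:global}. The second half follows from Proposition \ref{pr:obstr} and Lemma
\ref{le:top}. \qed

\subsection{Auxiliary results}\label{se:aux}

Let $M$ have a complete weighted metric of finite measure with $\Ric_\infty\ge0$ outside a
compact set. Take $E$ and $\rho$ from Lemmas \ref{le:bubble} and \ref{le:dist}, and rescale
the metric so that $L\rho\le-1$ on $M\setminus E$. Let $D$ be any compact domain with
$E\subset\inte D$, put $V:=M\setminus\inte D$, and let $\pi\colon X\to V$ be any covering. We
lift all data to $X$ and set
\[
X_T:=\{\rho\le T\},\qquad w_T:=e^{(\rho-T)/2},\qquad\text{so that}\qquad Lw_T\le-\tfrac14w_T .
\]
Differential inequalities are meant in the weak sense. Fix $T_0$ such that a collar of
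$\partial V$ lies in $\{\rho<T_0\}$. Every point of $X_T$ is joined to $\partial X$ within
$X_T$ by a path of length at most $T$. Each $X_T$ covers a compact set, so local elliptic
estimates hold uniformly on it.

\begin{lemma}[Maximum principle]\label{le:mp}
Let $\Omega\subset X\setminus\partial X$ be open. Let $u$ be locally Lipschitz and bounded
above on $\overline\Omega$, with $u\le0$ on $\partial\Omega$. If $Lu\ge\alpha u$ in $\Omega$
for a bounded function $\alpha\ge0$, then $u\le0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Then $u-\delta\rho<0$ on $\{\rho\ge T\}$ for some $T$. Each component of the
preimage of a compact domain containing $\pi(X_T)$ has a smooth proper function $k\ge0$ with
$Lk$ bounded. For small $\delta'>0$, the function $u-\delta\rho-\delta'k$ is a subsolution on
the relatively compact set where it is positive. By the weak maximum principle this set is
empty. Let $\delta'\to0$ and then $\delta\to0$.
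\end{proof}

We call a map to $\R$, $\mathbb C$ or $S^1=\R/2\pi\Z$ \emph{harmonic} if locally it is
annihilated by $L$. Fix a smooth nonincreasing function $\zeta$ equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$, and put $\zeta_T:=\zeta(\rho-T)$.

\begin{lemma}\label{le:est}
There are constants $C_1,C_2$, independent of the covering and of $T$, such that the following
hold.
\begin{itemize}
\item[(a)] If $v$ is smooth and vanishes on $\partial X$, then
$\sup_{\partial X}|\nabla v|\le C_1\sup_{X_{T_0}}(|v|+|Lv|)$.
\item[(b)] If $\theta$ is harmonic, then $L|\nabla\theta|\ge0$ and
$L(\zeta_T^2|\nabla\theta|^2)\ge-C_2|\nabla\theta|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), compare $v$ in the collar with a multiple of $1-e^{-kd}$, where $d$ is the distance to
$\partial X$ and $k$ is large. For (b), Bochner's formula gives
$\frac12L|\nabla\theta|^2\ge|\nabla^2\theta|^2$. This implies the first inequality, and also
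\[
L(\zeta_T^2|\nabla\theta|^2)\ge\big(L(\zeta_T^2)-8|\nabla\zeta_T|^2\big)|\nabla\theta|^2 .
\]
The bracket is bounded below because $(\zeta^2)'\le0$, $L\rho\le0$ and $|\nabla\rho|\le1$.
\end{proof}

\subsection{Continuation of circle-valued maps}

\begin{prop}\label{pr:wind}
In the setting of Section \ref{se:aux}, let $Z\subset V$ be compact. There are a compact set
$Z'\subset V$ containing $Z$ and a number $\eps>0$ with the following property. Let $\theta_0$
be a smooth map to $S^1$, defined near $\pi^{-1}(Z')$, with
$|\nabla\theta_0|+|\nabla^2\theta_0|\le\eps$ on $\pi^{-1}(Z')$. Then $\theta_0$ has winding
number zero along every loop in $\pi^{-1}(Z)$ that is contractible in $X$.
\end{prop}

\begin{proof}
Define $A>0$ by $A^2:=\max\{5(C_2+1),(1+2C_1)^2\}$. Fix $R>T_0$ so large that
$\pi^{-1}(Z)\subset X_R$ and $C_1Re^{(T_0-R)/2}\le1/2$. Later we fix a large number $\ell$, and
we put
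\[
\mu:=e^{-\ell/2},\qquad T_1:=R+\ell+1 .
\]
Below, $C$ denotes constants independent of $\ell$, $\eps$ and $T$. We prove the following
statement for $T=T_1,T_1+1,\dots$
\begin{itemize}
\item[$(\ast_T)$] There is a smooth harmonic map $\theta\colon X_T\to S^1$ with
$|\nabla\theta|\le A$, such that $\theta=\theta_0+v$ on $X_R$ for a real function $v$ vanishing
on $\partial X$.
\end{itemize}
This suffices. Indeed, a contractible loop in $X_R$ is contractible in some $X_T$, and $\theta$
and $\theta_0$ have the same winding number along it.

Let $Z'\subset V$ be a compact domain containing $\pi(X_{T_1+1})$. On $\pi^{-1}(Z')$ solve
$Lv=-L\theta_0$ with zero boundary values. A bounded solution is obtained by exhaustion, with a
multiple of $\eps\rho$ as a barrier. By elliptic estimates, $(\ast_{T_1})$ holds if $\eps\le\mu$
is small enough in terms of $\ell$. We now assume $(\ast_T)$ and prove $(\ast_{T+1})$.

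\medskip\noindent
\textbf{STEP 1: The gradient is small away from the top level.}
Let $S_0:=\sup_{\partial X}|\nabla\theta|$. Lemmas \ref{le:mp} and \ref{le:est}(b) give
$|\nabla\theta|\le S_0+Aw_T$. Hence $|v|\le R(S_0+\delta)$ on $X_R$, where
$\delta:=\eps+Ae^{(R-T)/2}$. Since $|Lv|\le C\eps$ on $X_R$, the maximum principle improves this
to
\[
|v|\le R(S_0+\delta)w_R+C\eps\rho .
\]
By Lemma \ref{le:est}(a) and the choice of $R$, we get $S_0\le\frac12(S_0+\delta)+C\eps$.
Therefore $S_0\le C(\eps+e^{-T/2})$, and
\begin{equation}\label{eq:small}
|\nabla\theta|\le C(\mu+w_T)\qquad\text{on }X_T .
\end{equation}

\medskip\noindent
\textbf{STEP 2: A complex-valued continuation.}
Choose a smooth function $\alpha\colon V\to[0,1]$, equal to $1$ on $\{\rho\le T-\ell\}$ and
supported in $\{\rho<T-\ell+1\}$, with $|\nabla\alpha|\le2$. By exhaustion and the maximum
principle there is $U\colon X\to\mathbb C$ with
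\[
LU=\alpha(U-e^{i\theta}),\qquad U=e^{i\theta}\text{ on }\partial X,\qquad |U|\le1 .
\]
On $X_T$ the difference $F:=U-e^{i\theta}$ solves $LF=\alpha F+|\nabla\theta|^2e^{i\theta}$. So,
by \eqref{eq:small},
\[
(L-\alpha)|F|\ge-C(\mu+w_T).
\]
Where $\alpha<1$ we have $w_T\ge\mu$. It follows that $(L-\alpha)(\mu+8w_T)\le-(\mu+w_T)$
everywhere. Since $|F|\le2$, Lemma \ref{le:mp} gives $|F|\le C(\mu+w_T)$. Using also Lemma
\ref{le:est}(a), we conclude that
\begin{equation}\label{eq:F}
|F|+|\nabla\theta|\le C\mu\ \text{ on }X_{T-\ell+1},\qquad
|LU|\le C\mu\ \text{ on }X,\qquad |\nabla U|\le C\mu\ \text{ on }\partial X .
\end{equation}

\medskip\noindent
\textbf{STEP 3: The continuation does not vanish on $X_{T+3}$.}
First, $S_1:=\sup_X|\nabla U|$ is finite. On $X_T$ this follows from elliptic estimates. On
$\{\rho>T\}$ the function $U$ is harmonic, so $\zeta_{T'}^2|\nabla U|^2+C_2|U|^2$ is a bounded
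subsolution for each $T'$. Lemma \ref{le:mp} then bounds it independently of $T'$.

Let $\mathcal Z:=\{T-\ell\le\rho\le T-\ell+1\}$, which contains the support of $\nabla\alpha$.
Bochner's formula and \eqref{eq:F} give
\[
L|\nabla U|^2\ge2\,\mathrm{Re}\,\langle\nabla\overline U,\nabla(\alpha F)\rangle
\ge\alpha\big(|\nabla U|^2-C\mu^2\big)-C\mu S_1\mathbf 1_{\mathcal Z}.
\]
The function $\beta:=\min\{w_{T-\ell},2\}$ satisfies $L\beta\le-\frac14\mathbf 1_{\mathcal Z}$.
Hence $|\nabla U|^2\le C\mu^2+C\mu S_1\beta$ by the maximum principle, and so $S_1\le C\mu$.

It follows that $L(1-|U|^2)\ge-C\mu$ on $X$. Also $1-|U|^2\le2|F|\le C\mu$ on $X_{T-\ell}$. The
maximum principle on $\{\rho>T-\ell\}$ gives $1-|U|^2\le C\mu(1+\rho-T+\ell)$ there. On $X_{T+3}$
we thus have $1-|U|^2\le C\mu(\ell+4)$, which is less than $1/2$ for large $\ell$. So
$\theta_1:=\arg U$ is defined on $X_{T+3}$, and
\begin{equation}\label{eq:theta1}
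|\nabla\theta_1|+|L\theta_1|\le C\mu .
\end{equation}
On $X_{T-\ell+1}$ the difference $\theta_1-\theta$ lifts to a real function, bounded by $C\mu$ and
vanishing on $\partial X$.

\medskip\noindent
\textbf{STEP 4: Harmonic correction.}
Let $Y$ be the preimage of a compact domain in $V$, with $X_{T+2}\subset Y\subset X_{T+3}$. Let
$v_1$ be the bounded solution of $Lv_1=-L\theta_1$ on $Y$ with zero boundary values. Put
$\theta':=\theta_1+v_1$ and $S_2:=\sup_{Y\cap\{\rho\ge T-\ell\}}|v_1|$.

On $X_{T-\ell+1}$ the real function $\theta'-\theta=v_1+(\theta_1-\theta)$ is bounded and harmonic,
and it vanishes on $\partial X$. Its modulus is therefore at most $(S_2+C\mu)w_{T-\ell+1}$. In
particular
\[
|v_1|\le e^{-1/2}S_2+C\mu\qquad\text{on }X_{T-\ell}.
\]
By \eqref{eq:theta1} and the maximum principle on $Y\cap\{\rho>T-\ell\}$, we get
$S_2\le e^{-1/2}S_2+C\mu(\ell+4)$. Hence $|v_1|\le C\mu(\ell+4)$ on $Y$. We now fix $\ell$,
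independently of $T$, so large that Step 3 applies and that $|v_1|$, $|\nabla\theta_1|$ and
$|L\theta_1|$ are all at most $1$.

\medskip\noindent
\textbf{CONCLUSION.}
These bounds imply $L(v_1^2)\ge|\nabla\theta'|^2-4$. By Lemma \ref{le:est}(b), the bounded function
\[
G:=\zeta_{T+1}^2|\nabla\theta'|^2+(C_2+1)v_1^2
\]
satisfies $LG\ge|\nabla\theta'|^2-4(C_2+1)\ge G-5(C_2+1)$. It vanishes on
$\partial Y\setminus\partial X$, and on $\partial X$ it is at most $(1+2C_1)^2$ by Lemma
\ref{le:est}(a). The maximum principle gives $G\le A^2$, so $|\nabla\theta'|\le A$ on $X_{T+1}$.
Finally, $\theta'-\theta$ is real-valued on $X_R$ and vanishes on $\partial X$. This proves
$(\ast_{T+1})$.
\end{proof}

\subsection{Proof of the separation theorem}

\noindent\textbf{STEP 1: The manifold.}
Let $n\ge4$ and let $W_0$ be the boundary connected sum of two copies of $S^{n-2}\times D^2$. It is a
ball with two $(n-2)$-handles, and $\pi_1(\partial W_0)$ is free on two generators $a,t$. Consider the
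words
\[
r_k:=t^kat^{-k}\,a\,t^ka^{-1}t^{-k}\,a^{-1},\qquad k\ge1 .
\]
The manifold $\partial W_0$ is orientable of dimension at least $3$. So we can inductively choose framed
embedded circles $\gamma_k\subset\partial W_0$ representing $r_k$, with pairwise disjoint closed tubular
neighborhoods. Obtain $W_k$ from $W_{k-1}$ by attaching a collar and a $2$-handle along $\gamma_k$, and
let $M:=\bigcup_kW_k$.

For $j<k$, the circle $\gamma_k$ has a parallel copy in $\partial W_j$. This copy is homotopic to
$\gamma_k$ in $W_j\setminus\inte W_0$, and it is contractible in $M\setminus\inte W_j$. The manifold $M$
is geometrically simply connected, so Theorem \ref{th:global} gives the existence part of Theorem
\ref{th:sep}.

\medskip\noindent
\textbf{STEP 2: Slowly varying maps.}
The lamplighter group $\Gamma:=\Z\wr\Z$ consists of the pairs $(\omega,i)$, where $i\in\Z$ and
$\omega\colon\Z\to\Z$ has finite support. Right multiplication by $t$ increases $i$ by one, and right
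multiplication by $a$ increases $\omega(i)$ by one. All the $r_k$ are trivial in $\Gamma$. So
$M\setminus\inte W_0$ has a regular covering $\pi$ with group $\Gamma$.

Put $u:=\min\{\max\{i/k,0\},1\}$, and define $\Theta_k\colon\Gamma\to\R/\Z$ by
\[
\Theta_k(\omega,i):=\frac u4,\quad\frac{2-u}4,\quad\frac{2+u}4,\quad\frac{4-u}4
\]
according as $(\omega(0),\omega(k))$ is congruent to $(0,0)$, $(0,1)$, $(1,1)$ or $(1,0)$ modulo $2$.
Right multiplication by $a$ changes this pair only if $i=0$ or $i=k$, and in both cases the value of
$\Theta_k$ in $\R/\Z$ is unchanged. Right multiplication by $t$ changes $\Theta_k$ by at most $1/(4k)$.
As the word $r_k$ is read from the identity, $\Theta_k$ runs once around $\R/\Z$.

Fix $j'\geq1$. On the preimage of $W_{j'}\setminus\inte W_0$ choose a smooth compactly supported
function $\chi\ge0$ whose $\Gamma$-translates sum to $1$, and set
\[
\theta^k(x):=\arg\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,e^{2\pi i\Theta_k(\gamma)} .
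\]
The group elements that contribute at a given point are at uniformly bounded word distance from each
other. So for large $k$ the map $\theta^k$ is well defined, and
$|\nabla\theta^k|+|\nabla^2\theta^k|=O(1/k)$ with respect to any fixed metric lifted from $M$. Moreover
$\theta^k$ is within $O(1/k)$ of $2\pi\Theta_k(\gamma)$ on the $\gamma$-translate of any fixed compact
set. Hence it has winding number one along a lift of the based loop spelled by $r_k$, and therefore
along a lift of $\gamma_k$.

\medskip\noindent
\textbf{CONCLUSION.}
Suppose that $M$ has a complete weighted metric of finite measure with $\Ric_\infty\ge0$ outside a
compact set. In Section \ref{se:aux} choose $D\supset W_0$, and let $X\to V$ be the restriction of the
covering above. Fix $j$ with $D\subset\inte W_j$. Apply Proposition \ref{pr:wind} with $Z:=\partial W_j$
to obtain $Z'$ and $\eps$, and fix $j'>j$ with $Z'\subset\inte W_{j'}$.

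For large $k>j$, the map $\theta^k$ satisfies the hypothesis of that proposition. By Steps 1 and 2 it has
winding number one along a lift of the copy of $\gamma_k$ in $\partial W_j$. That copy is contractible in
$V$, so its lift is contractible in $X$. This contradicts Proposition \ref{pr:wind}, and Theorem
\ref{th:sep} is proved. \qed

\end{document}
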